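# A short proof of the topological spin-statistics theorem, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson-Freyd's theorem says that a once-extended, étale-locally-spin, reflection-positive topological field theory is Hermitian and satisfies spin-statistics. We prove Hermiticity and the equality of spinors and fermions by rotating a sphere and computing the norm of one vector. The argument uses no classification theorem and also applies to unextended theories. The original proof rests on the claim that no nonzero "spin-but-not-super" theory is reflection-positive, and we show that this claim is false. We therefore also construct the spin-statistics isomorphism in codimension two, which completes the once-extended statement.

## 1. Introduction

### Known results

Theorem 0.1 of Johnson-Freyd [JF] reads:

> Every once-extended étale-locally-spin reflection-positive topological quantum field theory is Hermitian (hence unitary) and satisfies spin-statistics.

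The argument in [JF] compactifies to two dimensions, applies the classification of extended two-dimensional theories [SP], and computes the Frobenius algebra obtained by summing over spin structures.

There are two other closely related theorems. Freed and Hopkins [FH, Theorem 11.3] prove spin-statistics for invertible reflection-positive theories. Stehouwer [St] proves it for all unextended unitary fermionic theories, using dagger categories. Both assume Hermiticity, and both assume positivity on entire state spaces.

Neither result gives the theorem of [JF]. There Hermiticity is a conclusion, and positivity is assumed only after summing over spin structures. That sum discards the spinors on every connected manifold, which are the states one has to control.

### What is new

1. **An elementary proof** of Hermiticity and of "spinors = fermions" (§3). It uses ordinary bordisms and linear algebra. It needs no bicategories, dimensional reduction, semisimplicity or classification, and it removes the hypothesis "once-extended".
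2. **A correction** (§4). The proof in [JF] claims that a nonzero reflection-positive theory cannot even be presented as spin-but-not-super. The constant theory is a counterexample. If the theorem is read as making this claim, it is false.
3. **The full once-extended conclusion** (§5). A reflection-positive theory presented as spin-but-not-super is canonically a Hermitian spin-statistics theory, including in codimension two. This supplement is longer than §3. It uses standard duality and semisimplicity, but no classification of field theories.

From [JF] we take only the definitions.

Several ingredients are borrowed. Comparing the two spin circles is the idea behind [FH, §11]. The positive handle operator and the action of the sphere's state space come from Durhuus–Jonsson [DJ] and Sawin [Sa]. The ball-removal argument in Step 1 is due to Schommer-Pries [JF, Lemma 4.7]. The choice of sign in §5 imitates the positive spherical structure of [ENO].

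## 2. Definitions and statement

Fix the dimension $d\ge2$, as is automatic for a once-extended theory. Spin structures include orientations, and connected manifolds are nonempty. Write $\bar Y$ for the orientation reversal of a spin manifold $Y$.

The *flip* $c$ is the automorphism of a spin structure given by $-1\in\mathrm{Spin}(d)$, the $360^\circ$ rotation. In a spin field theory $Z$ it acts on each state space $Z(Y)$, with eigenspaces $Z(Y)^\pm$. The vectors of $Z(Y)^-$ are the *spinors*. The flip extends over every bordism, so it commutes with the operator of every bordism. In particular, a bordism $\emptyset\to Y$ gives a vector of $Z(Y)^+$.

### Étale-locally-spin theories

By definition, an étale-locally-spin structure becomes the ordinary spin structure after base change from real vector spaces to complex super vector spaces. Complex conjugation and fermion parity $(-1)^F$ then act on spin structures through reversal and the flip. This action is recorded by a *type* $(a,b,t)\in\{0,1\}^3$.

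A theory of that type is a spin field theory $Z$, valued in complex super vector spaces (in superalgebras, if once-extended), which is equivariant for this action [JF, §3]. On state spaces, equivariance means:

* $(-1)^F=c^{\,b}$.
* There are natural, monoidal, antilinear isomorphisms $J$ with $J^2=c^{\,t}$. They map $Z(Y)\to Z(\bar Y)$ if $a=1$, and $Z(Y)\to Z(Y)$ if $a=0$.

The theory is *Hermitian* if $a=1$. As in the proof in [JF], either value of the twist $t$ is allowed. The types with $b=0$ are called *spin-but-not-super*.

The *zero theory* vanishes on all nonempty manifolds. It belongs to every type, so there is nothing to prove about it.

### Reflection positivity

Summing $Z$ over spin structures gives a real unoriented theory $\int Z$. For a connected closed $(d-1)$-manifold $N$,
$$
\Big(\int Z\Big)(N)\otimes\mathbb C=\bigoplus_{[\sigma]}Z(N,\sigma)^+ ,
$$
with real structure $J$. The sum runs over isomorphism classes of spin structures, and the superscript $+$ comes from taking coinvariants for $\mathrm{Aut}(\sigma)=\{1,c\}$. Disconnected manifolds give tensor products.

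The bent cylinder $N\sqcup N\to\emptyset$ gives a symmetric form $B$ on this space. It is the sum, with positive weights, of the values of $Z$ on the spin structures of that cylinder. The theory $Z$ is *reflection-positive* if $B$ is always positive definite on real vectors [JF, Definitions 3.14 and 3.18]. Equivalently, $B(Jv,v)>0$ for every complex vector $v\neq0$.

If one end of a bent spin cylinder is a connected manifold $Y$, the other end is $\bar Y$, by an isomorphism unique up to the flip. Thus $B$ pairs $Z(Y)^+$ only with $Z(\bar Y)^+$. Reflection positivity therefore says exactly that, for every connected $Y$:

* **(P0)** If $a=0$, then $Z(Y)^+=0$, because $B(Jv,v)$ vanishes on this summand.
* **(P1)** If $a=1$, the Hermitian form $\langle v,w\rangle=Z(\text{bent cylinder})(Jv\otimes w)$ is positive definite on $Z(Y)^+$.

When $a=1$, naturality of $J$ gives
$$
\langle Z(W),Z(W')\rangle=Z(\bar W\cup_Y W')\qquad\text{for }W,W':\emptyset\to Y. \tag{1}
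$$
For the same reason, a bordism and its mirror image give adjoint operators whenever the flip acts trivially on the state space of each boundary component.

**Theorem.** *Let $Z$ be a nonzero reflection-positive étale-locally-spin theory of type $(a,b,t)$ and dimension $d\ge2$, unextended or once-extended.*

1. *$Z$ is Hermitian.*
2. *$Z$ satisfies spin-statistics: $c=(-1)^F$ on every state space.*
3. *If $Z$ is once-extended, this equality extends to a coherent isomorphism in codimension two, compatible with $J$. That is, $(Z,J)$ is canonically a once-extended theory of Hermitian spin-statistics type $(1,1,t)$.*

## 3. Proof of parts 1 and 2

We use the usual trace formula. State spaces are finite-dimensional, and gluing together the ends of a bordism $X:Y\to Y$ gives the supertrace of $Z(X)$. The identity cylinder closes up to $Y$ times the periodic circle. The cylinder of $c$ closes up to $Y\times\partial D^2$.

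**Step 1: rotate the sphere.** Let $S=\partial D^d$. A full rotation of $S$ lifts to an isotopy of spin automorphisms from the identity to the flip. Isotopic automorphisms have isomorphic mapping cylinders, so
$$
Z(S)=Z(S)^+ .
$$
Removing a ball from any nonempty bordism factors its value through a tensor product with $Z(S)$. Hence $Z(S)=0$ would force $Z$ to be zero. (In the extended case, apply this to identity 2-morphisms.) So $Z(S)^+\neq0$, and (P0) rules out $a=0$. This proves part 1.

If $b=1$, parts 2 and 3 hold by definition. Assume from now on that $b=0$. All state spaces are then even, and we must show that $Z(Y)^-=0$. By monoidality we may take $Y$ connected.

**Step 2: a handle has positive eigenvalues.** To *add a handle* to a connected spin $d$-manifold, remove two balls and glue in $S\times I$. The position of the balls does not matter. The two ways to glue the spin structure differ by the flip on $S$, so they have the same value by Step 1. Let $h_Y$ be the operator of $Y\times I$ with one handle.

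By Step 1 and (P1), $Z(S)$ is a Hilbert space. Let $m:Z(S)\otimes Z(S)\to Z(S)$ be the operator of $S\times I$ minus a ball. Filling in the ball shows that $m$ is onto. Gluing this bordism to its mirror image gives a cylinder with a handle, so $h_S=mm^*$ is positive definite.

Removing a ball from $Y\times I$ gives a linear map $\iota:Z(S)\to\operatorname{End}Z(Y)$. For all $k\geq0$,
$$
\iota\big(h_S^k\,Z(D^d)\big)=h_Y^k ,
$$
since both sides are the value of $Y\times I$ with $k$ handles. So the minimal polynomial of $h_S$ annihilates $h_Y$, and every eigenvalue of $h_Y$ is positive.

**Step 3: compute one norm.** Join the two ends of $Y\times I$ by a solid rod $D^{d-1}\times I$, compatibly with orientations, and extend the spin structure. Call the result $W_0$. Its boundary $Y\#\bar Y$ is *connected*.

Let $W_1$ be obtained from $W_0$ by cutting along $Y\times\{\frac12\}$ and regluing with the flip. The vectors $w_i=Z(W_i)$ lie in $Z(Y\#\bar Y)^+$, where (P1) applies.

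Because the common boundary is connected, the spin structure on $\bar W_i\cup W_i$ is determined by those on its two halves. This double is therefore the spin boundary of $W_i\times I$. Now $W_i\times I$ is $Y\times D^2$ with a rod attached, so its boundary is $Y\times\partial D^2$ with one handle. The manifold $\bar W_0\cup W_1$ differs from it by one more flip along a fibre $Y$. By (1) and the trace formula,
$$
\langle w_0,w_0\rangle=\langle w_1,w_1\rangle=\operatorname{tr}(c\,h_Y),
\qquad
\langle w_0,w_1\rangle=\operatorname{tr}(h_Y).
$$
Since $h_Y$ commutes with $c$,
$$
0\le\|w_0-w_1\|^2=2\operatorname{tr}\big((c-1)h_Y\big)=-4\operatorname{tr}\big(h_Y|_{Z(Y)^-}\big).
$$
By Step 2 the last trace is positive unless $Z(Y)^-=0$. This proves part 2. ∎

**Remarks.** Parts 1 and 2 apply by restriction to theories extended to any depth.

The bound $d\ge2$ is sharp. For $d=1$, assign to the point an even real line on which the flip acts by $-1$. This theory has type $(0,0,0)$ and satisfies (P0), but it violates both conclusions.

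## 4. The correction

The proof in [JF] sets out to show that a nonzero theory with $b=0$ is never reflection-positive.

**Proposition.** *For every $d\geq 2$ there is a nonzero, once-extended, reflection-positive theory of type $(1,0,0)$.*

*Proof.* Take the constant theory. It assigns the algebra $\mathbb C$ to every object, the bimodule $\mathbb C$ to every 1-morphism, and the identity to every 2-morphism. Let $J$ be complex conjugation. Then $\langle v,w\rangle=\bar vw$, so (P1) holds. ∎

The error in [JF] is in the last paragraph of the proof. Summing over the spin structures that induce a given orientation produces the algebra $\mathbb C[x]/(x^2-1)$, with trace $\alpha+\beta x\mapsto\beta$. It is then inferred that the inner product on the state space of the circle is purely off-diagonal.

But that trace belongs to the algebra of the point, and it does not give the pairing on the circle. On the circle, $\langle1,1\rangle$ is the partition function of $S^2$. For the summed constant theory this is $\frac12$, since the oriented sphere has one spin structure, with two automorphisms.

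The constant theory does satisfy spin-statistics, because $c$ and $(-1)^F$ both act trivially. So positivity cannot force the presentation to have $b=1$. Part 3 says that it always supplies a presentation with $b=1$.

## 5. Proof of part 3

Let $Z$ be once-extended, with $a=1$ and $b=0$. Its structure becomes the ordinary spin structure already over $\mathbb C$, so $Z$ takes values in ordinary complex algebras. By part 2 all flips act trivially on state spaces. Hence every state space is a Hilbert space, and mirror images give adjoints.

### Matrix notation

We use two standard facts about duality [L, SP].

* Every closed spin $(d-2)$-manifold $P$ has a dual $P^\vee$, with bent cylinders $\mathrm{coev}:\emptyset\to P\sqcup P^\vee$ and $\mathrm{ev}:P\sqcup P^\vee\to\emptyset$. Every 1-morphism $N$ has a right adjoint $N^R$, whose underlying manifold is $N$ read backwards. The unit and counit are $N\times I$ with its corners rearranged.
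* Fully dualizable complex algebras are finite-dimensional and semisimple. Bimodules between them that have adjoints are finite-dimensional.

So $Z(P)$ has finitely many simple modules $x$, and $Z(N)$ is a matrix of finite-dimensional vector spaces $Z(N)_{yx}$. Composition is matrix multiplication, and the adjoint is the transpose with dual entries. We have $Z(\mathrm{coev})=\bigoplus_x x\boxtimes x^\vee$. Closing up $f:P\to P$ gives a closed manifold $\operatorname{Tr}f$ with state space $\bigoplus_x Z(f)_{xx}$.

Let $c_P:P\to P$ be the cylinder of the flip, so that $\operatorname{Tr}c_P=P\times\partial D^2$. The unit for $\mathrm{coev}$ is $P\times D^2$, and therefore $\mathrm{coev}^R\cong\mathrm{ev}\circ(c_P\sqcup1)$. Comparing matrices shows that $Z(c_P)$ is diagonal, with one-dimensional entries $L_x$.

These lines carry two structures. The relation $c^2=1$ gives isomorphisms $L_x\otimes L_x\cong\mathbb C$, which we write as multiplication. The cap $P\times D^2:\operatorname{Tr}c_P\to\emptyset$ gives a functional
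$$
\ell:\bigoplus_xL_x\to\mathbb C .
$$
The spin structure on the cap is determined by its boundary, since $H^1(P\times D^2,\partial;\mathbb Z/2)=0$.

Because $(-1)^F$ is trivial here, the equivariance required in part 3 is a monoidal trivialization of $Z(c)$, compatible with $c^2=1$ and with $J$. Explicitly, we need elements $\tau_x\in L_x$ such that:

* **(A)** $\tau_x^2=1$, the $\tau_x$ are multiplicative under disjoint union, and $J$ preserves them.
* **(B)** For every $N:P\to Q$, the flip $Z(N)_{yx}\otimes L_x\to L_y\otimes Z(N)_{yx}$ sends $v\otimes\tau_x$ to $\tau_y\otimes v$.

### The flip on a manifold with boundary

**Lemma.** *Let $N:\emptyset\to P$, and suppose $M_x=Z(N)_x$ is nonzero. Then the flip $M_x\to L_x\otimes M_x$ is $v\mapsto u\otimes v$, where $u^2=1$ and $\ell(u)>0$.*

*Proof.* The closed manifold $Y=N^R\circ N$ has state space
$$
Z(Y)=\bigoplus_xM_x^*\otimes M_x. \tag{2}
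$$
On each summand, the flip of $Y$ is the tensor product of the flips of $N^R$ and $N$. By part 2 it is the identity, so both factors are scalars. This gives $u$, and $c^2=1$ gives $u^2=1$.

Next we show that the sum (2) is orthogonal. Remove from $Y\times I$ a tube $P\times D^2$ around $P\times\{\frac12\}$. Inserting vectors of $Z(P\times\partial D^2)$ gives a space $\mathcal E$ of operators on $Z(Y)$. The bordism is its own mirror image, so $\mathcal E$ is closed under adjoints.

Near $P$ this bordism is $P\times(\text{square minus disc})$, which is the counit map
$$
\mathrm{coev}\circ\mathrm{coev}^R\circ\mathrm{coev}\to\mathrm{coev}.
$$
In matrices, it is the action of $\bigoplus_x\mathbb C$ on $\bigoplus_xx\boxtimes x^\vee$ by coordinate projections. So $\mathcal E$ is spanned by the projections onto the summands of (2). Each projection therefore commutes with its adjoint, and hence is orthogonal.

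The unit of the adjunction for $N$ gives the vector $\eta=\sum_x\eta_x\in Z(Y)$, where $\eta_x=\mathrm{id}_{M_x}$. The functional $\langle\eta,-\rangle$ is the value of the mirror bordism $N\times I:Y\to\emptyset$. The same smooth bordism is the composite
$$
N^R\circ N\xrightarrow{\text{flip of }N}N^R\circ c_P\circ N\cong\operatorname{Tr}(c_P\circ N\circ N^R)\xrightarrow{\text{counit}}\operatorname{Tr}c_P\xrightarrow{\text{cap}}\emptyset ,
$$
because the counit is $N\times I$ and the other pieces only add collars.

The two spin structures, relative to the boundary, differ by an element of
$$
H^1(N\times I,\partial;\mathbb Z/2)\cong H^0(N,\partial N;\mathbb Z/2).
$$
That is, they differ by flips on closed components of $N$, and these act trivially. Evaluating the composite on $\eta_x$ now gives
$$
\ell(u)\dim M_x=\langle\eta,\eta_x\rangle=\|\eta_x\|^2>0. \qquad ∎
$$

### Choosing the trivialization

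Apply the Lemma to $N=\mathrm{coev}$. On the entry $x\boxtimes x^\vee$, the flip is some $u\otimes u'\in L_x\otimes L_{x^\vee}$ with $\ell(u)\ell(u')>0$. Rescale the two factors inversely so that $u^2=1$.

Compose the flip of $\mathrm{coev}$ with $c_P\sqcup1$ and use $c_P^2\cong1$. This gives an isomorphism
$$
(c_P\sqcup1)\circ\mathrm{coev}\;\cong\;(1\sqcup c_{P^\vee})\circ\mathrm{coev},
$$
which sends $u$ to $u^2u'=u'$. Closing up with $\mathrm{ev}$ gives a spin isomorphism $\operatorname{Tr}c_P\cong\operatorname{Tr}c_{P^\vee}$ covering the identity of $P\times S^1$. It extends over the caps, so $\ell(u')=\ell(u)$.

Thus $\ell(u)^2>0$, so $\ell(u)$ is real and nonzero. Exactly one of $\pm u$ has positive $\ell$. In other words, there is a unique $\tau_x\in L_x$ with
$$
\tau_x^2=1,\qquad \ell(\tau_x)>0 .
$$

Both the square and $\ell$ are multiplicative under disjoint union, and both are conjugated by $J$. Uniqueness therefore gives (A).

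The Lemma gives (B) for every 1-morphism out of $\emptyset$. For a general $N:P\to Q$, trivialize all the lines using $\tau$. Entry by entry, the flip of $(N\sqcup1)\circ\mathrm{coev}$ is the flip of $N$ tensored with the flip of $\mathrm{coev}$. The first and last of these are identities, so the flip of $N$ is the identity too. This proves (B), and with it the Theorem. ∎
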